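# Instability of Condensate-Only Atom-Molecule Oscillations Near a Feshbach Resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent atom-molecule oscillations, or superchemistry, have been described both by two condensates alone and by condensates accompanied by pairs of opposite momenta. We prove that the first description is linearly unstable in a uniform gas. Every periodic oscillation of the two condensates, at any detuning, density and amplitude, amplifies pairs exponentially on an unbounded set of momenta. This holds for the two-channel model with any repulsive intra-species interactions, and also with coherent three-body recombination. We obtain exact sum rules for the growth rate. Without background interactions, we also find in closed form a long-wavelength instability that follows a quench to any nonzero detuning. It is absent when atom-molecule cross correlations are dropped.

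## I. Introduction

Bose-stimulated conversion between atomic and molecular condensates was predicted long ago [1] and has been observed at a narrow resonance of ¹³³Cs [2]. Its simplest description keeps one mode for each species. That description has been extended by a coherent three-body term [2,3].

Wang *et al.* [4] proposed a different picture. They integrated variational equations numerically and found that a quench close to resonance creates many atom pairs, which then join the oscillation. Their stability analysis concerned ground states, and their wavefunction omitted correlations between non-condensed atoms and molecules. They left the choice between the two pictures open.

The closest later work [5] restored these correlations. It argued from the instantaneous eigenvalues of the fluctuation matrix that pair growth is unavoidable. Instantaneous eigenvalues do not decide the stability of a periodic system, however, and Sec. III gives a counterexample within this very problem. In second-harmonic generation, which obeys the same equations without quartic terms, related instabilities have been found by numerical Floquet analysis and observed [6]. We know of no earlier result covering all orbits and detunings.

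Here we prove such a result. The proof examines the oscillation near its singularities in complex time. It builds on the link between singularities and finite-gap spectra found by Gesztesy and Weikard [7], and on matching at complex singularities [8]. The additional difficulty is that only positive kinetic energies are physical, so stability constrains only half of the spectral axis.

Section II states the results and Sec. III compares them with earlier theory and with cesium. The proofs are in the appendices.

## II. Theoretical framework and Results

We set $\hbar=1$. The atomic and molecular fields $\psi,\phi$ have masses $m_1$ and $2m_1$. Write
$$n_a=|\psi|^2,\quad n_m=|\phi|^2,\quad X=\bar\psi^2\phi,\quad Y=\psi^2\bar\phi .$$
Apart from kinetic terms, the mean-field energy density is
$$H=\nu n_m+\tfrac12g_1n_a^2+\tfrac12g_2n_m^2+g_{12}n_an_m-\hat\alpha\,(X+Y),\qquad \hat\alpha=\alpha+g_3n_a, \tag{1}$$
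with $\alpha\neq0$. Reference [4] has $g_{12}=g_3=0$. The three-body term of Refs. [2,3] is $g_3$.

A uniform solution $u=(\psi,\phi)$ obeys $i\dot u_j=\partial H/\partial\bar u_j$ and conserves $n=n_a+2n_m$ and $E=H$. Let $Q(n_m)$ be the first four terms of Eq. (1) minus $E$, evaluated at $n_a=n-2n_m$. Then
$$X,\,Y=\frac{Q\pm i\dot n_m}{2\hat\alpha},\qquad \dot n_m^2=F(n_m)\equiv4\hat\alpha^2n_mn_a^2-Q^2. \tag{2}$$

By an *oscillation* we mean a solution with $n_m(t)$ periodic and nonconstant. This excludes only stationary states and separatrices. Its least period is $T=2\pi/\omega$, and $\langle\cdot\rangle$ denotes the time average.

The field $\psi$ never vanishes on an oscillation. Let $\mu=-\langle d\arg\psi/dt\rangle$. Then $\psi e^{i\mu t}$ and $\phi e^{2i\mu t}$ are periodic, and we call this the rotating frame.

Fluctuations at momenta $\pm\mathbf k$ depend on $\epsilon=k^2/2m_1$. Their four amplitudes obey the Bogoliubov equation
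$$i\dot\Phi=\begin{pmatrix}\epsilon W+\mathcal A&\mathcal B\\-\bar{\mathcal B}&-\epsilon W-\bar{\mathcal A}\end{pmatrix}\Phi, \tag{3}$$
where
$$W=\mathrm{diag}(w_1,w_2)=\mathrm{diag}(1,\tfrac12),\qquad \mathcal A_{ij}=\frac{\partial^2H}{\partial\bar u_i\partial u_j},\qquad \mathcal B_{ij}=\frac{\partial^2H}{\partial\bar u_i\partial\bar u_j}.$$
All cross correlations are retained. In the rotating frame, $\mathrm{diag}(\mu,2\mu)$ is subtracted from $\mathcal A$ and Eq. (3) is periodic. Its Floquet multipliers $\Lambda_j$ define
$$\gamma(\epsilon)=\frac1T\sum_{|\Lambda_j|>1}\ln|\Lambda_j| .$$
This continuous function is positive exactly where pairs are amplified exponentially. It is defined for all real $\epsilon$, although only $\epsilon>0$ is physical.

**Result 1 (instability of every oscillation).** *Let $G=2g_1+g_2/2-2g_{12}$, and assume one of the following:*

- *(a) $g_3=g_{12}=0$ and $g_1,g_2>0$;*
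- *(b) $g_3\neq0$ and $\alpha+g_3n\neq0$, with $g_1,g_2,g_{12}$ arbitrary;*
- *(c) $g_3=0$, $G\neq0$, and $(g_2-2g_1)/G$ is not an integer;*
- *(d) $g_1=g_2=g_{12}=g_3=0$.*

*Then every oscillation has $\gamma(\epsilon)>0$ on an unbounded open set of positive $\epsilon$.*

Case (a) is the model of Ref. [4]. Appendices A–C give the proof.

The strength of the instability is constrained by the moments
$$S_j=\frac1\pi\int_{-\infty}^\infty\epsilon^j\gamma(\epsilon)\,d\epsilon .$$

**Result 2 (sum rules).** *For any couplings and any oscillation, all $S_j$ with $j\ge-1$ are finite. With $\mathcal C_{ij}=\mathcal B_{ij}/(w_i+w_j)$ and laboratory-frame matrices,*
$$S_{-1}=\varsigma\omega+3\mu-\langle\mathrm{tr}\,\mathcal A\rangle,\qquad S_0=\langle\mathrm{tr}\,\bar{\mathcal C}\mathcal B\rangle,\qquad S_1=\langle\mathrm{tr}\,\bar{\mathcal C}(i\dot{\mathcal C}-2\mathcal A\mathcal C)\rangle. \tag{4}$$
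*Here $\varsigma=+1$ if the closed curve $v(t)=\phi/(\alpha\psi^2)$ runs clockwise, and $\varsigma=-1$ otherwise.*

Trace formulas of the type $S_0,S_1$ are known for matrix Dirac operators [9]. The rule for $S_{-1}$ ties the growth rate to the oscillation frequency.

The odd moments are the useful ones, because negative $\epsilon$ can only lower them:
$$\int_0^\infty\epsilon^{\pm1}\gamma\,d\epsilon\ \ge\ \pi S_{\pm1}. \tag{5}$$

We next consider the quench protocol $\psi(0)=\sqrt n$, $\phi(0)=0$ in case (d). Let $\Omega^2=8\alpha^2n$ and $\nu\ne0$. The known solution [10] is
$$\frac{2n_m}{n}=\varkappa\,\mathrm{sn}^2\!\Big(\frac{\Omega t}{2\sqrt\varkappa},\varkappa\Big),\qquad \sqrt\varkappa=\frac{\sqrt{\nu^2+4\Omega^2}-|\nu|}{2\Omega}.$$
The mean atomic fraction $f=\langle n_a\rangle/n$ satisfies $1-f=(\mathsf K-\mathsf E)/(\varkappa\mathsf K)$, where $\mathsf K,\mathsf E$ are the complete elliptic integrals of modulus $\varkappa$. With $c=(2-f)/(\nu^2+4\Omega^2)$, define
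$$\mathcal D=2\alpha^2\begin{pmatrix}-\nu c&4c\\4c&4(\nu c-f/\nu)/\Omega^2\end{pmatrix},\qquad \mathcal K=\frac n8\begin{pmatrix}8&-2\nu(1-f)\\-2\nu(1-f)&\Omega^2f-\nu^2(1-f)\end{pmatrix}. \tag{6}$$

**Result 3 (long waves).** *For this quench, $\mathcal K$ is positive definite and*
$$\det\mathcal D=-\frac{\Omega^2(1-f)(2-f)}{2n^2(\nu^2+4\Omega^2)}<0. \tag{7}$$
*Hence $\mathcal D\mathcal K$ has exactly one negative eigenvalue $\eta$, and*
$$\gamma=k\sqrt{|\eta|/m_1}+O(k^2)\qquad(k\to0).$$

Thus $\mathcal D$ generalizes the inverse compressibility to an oscillating state. It has a negative direction on both sides of the resonance. Results 2 and 3 are derived in Appendices D and E.

## III. Comparison with earlier theory and with cesium

### The role of cross correlations

Linearizing the equations of Ref. [4] about the two condensates amounts to setting $\mathcal A_{12}=0$. In case (d), the atomic occupation $N=n_{\mathbf k}+\frac12$ and the pair amplitude $x_{\mathbf k}$ then obey
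$$i\dot x_{\mathbf k}=2\epsilon x_{\mathbf k}-4\alpha\phi N,\qquad \dot N=4\alpha\,\mathrm{Im}(\bar\phi x_{\mathbf k}).$$
With $\lambda=2\epsilon$, substitution shows that
$$N=\lambda(\lambda-\nu)-4\alpha^2n_a,\qquad x_{\mathbf k}=4\alpha(\lambda\phi-\alpha\psi^2)$$
is a solution, periodic in the rotating frame. It is the bosonic counterpart of the Lax vector of Ref. [11]. For the quench,
$$N^2-|x_{\mathbf k}|^2=\lambda(\lambda-\nu)(\lambda^2-\nu\lambda-\Omega^2).$$
Where this is positive, the mode has a periodic definite covariance matrix and is stable. The truncated problem is therefore unstable at most in the single band
$$\max(\nu,0)\le2\epsilon\le\tfrac12\big(\nu+\sqrt{\nu^2+4\Omega^2}\big).$$

The complete problem differs at both ends. Result 1 gives unstable momenta above any bound, and for $\nu>0$ Result 3 gives unstable long waves below the band.

The truncated problem also supplies the counterexample mentioned in Sec. I. For $\nu>0$ and small $\epsilon$, its instantaneous frequencies $\pm(\epsilon^2-4\alpha^2n_m)^{1/2}$ are imaginary during almost the whole cycle. Yet these modes are stable.

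### Cesium

The scattering lengths, resonance width and density listed in Ref. [4] give
$$\Omega/2\pi\simeq2.5\ \text{kHz},\qquad g_1n\simeq0.095\,\Omega,\qquad g_2n\simeq0.064\,\Omega .$$
A detuning $\nu=\Omega$ corresponds to $B-B_0\simeq3.15$ mG. Case (a) applies, and adding the three-body term gives case (b).

In case (a), the quench lies on a separatrix when the pure atomic and pure molecular states have equal energy. This happens at $\nu=g_1n-g_2n/4$, or $B-B_0\simeq0.25$ mG, which is where Ref. [4] found its minimum frequency. We exclude separatrices below.

Result 2 now gives a quantitative bound. For $g_{12}=g_3=0$, Appendix D reduces $S_1$ to
$$S_1=\Big\langle\alpha^2\big[n_m(\nu+g_2n_m)-\tfrac12Q\big]+\tfrac12g_1^2n_a(Q-g_1n_a^2)-g_2^2n_m(Q+2g_2n_m^2)\Big\rangle. \tag{8}$$

Use units $n=\Omega=1$, so that $\alpha^2=1/8$, $g_1=0.095$ and $g_2=0.064$. Take $0\le\nu\le1$. For the quench,
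$$Q=n_mq,\qquad q=\nu-2g_1(1-n_m)+\tfrac12g_2n_m .$$
On $0\le n_m\le\frac12$ we have $\nu-0.19\le q\le\nu-0.079$ and $|Q'|\le1.04$.

Since $\ddot n_m=F'/2$, the average $\langle F'\rangle$ vanishes. This reads $\frac12\langle1-8n_m+12n_m^2\rangle=2\langle QQ'\rangle$, and it gives $\langle n_m\rangle\ge0.082$. The three terms of Eq. (8) are at least
$$(0.0625\,\nu+0.0089)\,n_m,\qquad -0.00086\,n_m-0.00043,\qquad -0.0021\,\nu\,n_m .$$
Adding them, restoring units and using Eq. (5), we find
$$\int_0^\infty\epsilon\,\gamma\,d\epsilon\ \ge\ \pi\,(0.0002+0.0049\,\nu/\Omega)\,\Omega^3,\qquad 0\le\nu\le\Omega. \tag{9}$$
The bound is conservative, but it holds throughout the window and uses no expansion in the couplings.

## IV. Conclusions

In a uniform gas with contact interactions, pair production accompanies every atom-molecule oscillation. The numerical finding of Ref. [4] and the frozen-time argument of Ref. [5] are thereby extended to a theorem for all detunings and amplitudes. Coherent three-body recombination does not restore stability.

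These results concern the linear stage of pair growth. They do not address saturation, losses, or the late-time oscillations with a large pair population reported in Refs. [4,5].

Result 1 gives no lower bound on the rate. Its high-momentum bands carry little weight, since all moments of $\gamma$ are finite, and a finite box or a momentum cutoff may miss them. The quantitative statements are Eqs. (4)–(9). Result 3 assumes vanishing background interactions, and we do not claim it for cesium.

## Appendix A: Floquet subspaces

Write Eq. (3) in the rotating frame as
$$\dot\Phi=(i\epsilon D+L_0)\Phi,\qquad D=\mathrm{diag}(-1,-\tfrac12,1,\tfrac12).$$
With $\Sigma=\mathrm{diag}(1,1,-1,-1)$, and for complex $\epsilon$,
$$\frac{d}{dt}\Phi^\dagger\Sigma\Phi=2\,\mathrm{Im}\,\epsilon\;\Phi^\dagger\,\mathrm{diag}(W,W)\,\Phi. \tag{A1}$$

For nonreal $\epsilon$, no multiplier lies on the unit circle. By Eq. (A1), $\Sigma$ is positive on the subspace $E_+$ of solutions that decay as $t\to-\infty\cdot\mathrm{sgn}\,\mathrm{Im}\,\epsilon$. It is negative on the subspace $E_-$ of solutions that decay in the opposite direction. Since $\Sigma$ has signature $(2,2)$,
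$$E_+=\{(\chi,M\chi)\},\qquad E_-=\{(\tilde M\chi,\chi)\},\qquad\|M\|,\|\tilde M\|<1 .$$

The $2\times2$ matrices $M,\tilde M$ are analytic in $\epsilon$ and periodic in $t$. The first obeys
$$\epsilon(WM+MW)+i\dot M+\bar{\mathcal A}M+M\mathcal A+\bar{\mathcal B}+M\mathcal BM=0, \tag{A2}$$
and the second obeys the analogous equation.

Equation (A2) has a unique formal solution $\sum_{j\ge1}M_j(t)\epsilon^{-j}$. Let $\Delta$ be the difference between $M$ and the first $N$ terms. Then
$$\dot\Delta_{ij}=i\epsilon(w_i+w_j)\Delta_{ij}+O(\|\Delta\|+|\epsilon|^{-N}).$$
Periodicity gives $\|\Delta\|=O(|\epsilon|^{-N-1})$ on every nonreal ray. The same argument applies to $\tilde M$.

The projector $P$ onto $E_-$ along $E_+$ therefore satisfies
$$\dot P=[i\epsilon D+L_0,P],\qquad P\sim\sum_{j\ge0}P_j(t)\epsilon^{-j}, \tag{A3}$$
with the same series in both half-planes. Each $P_j$ is a polynomial in $L_0$ and its derivatives. It has weight $j$ when $L_0$ and $d/dt$ each count as weight one.

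**Lemma 1.** *If $\gamma=0$ for all $\epsilon>\epsilon_0$, then for real $t$ the projector $P$ is analytic and bounded in the sector $|\arg\epsilon|\le\pi/4$ at large $|\epsilon|$.*

*Proof.* For real $\epsilon$ the multipliers are symmetric under $\Lambda\to1/\bar\Lambda$. Hence they all have modulus one for $\epsilon>\epsilon_0$.

The monodromy matrix is entire in $\epsilon$. Away from a discrete set, its distinct eigenvalues $e^{-i\vartheta_j(\epsilon)}$ and its spectral projectors are locally analytic [12]. Near such a point of $(\epsilon_0,\infty)$, each $\vartheta_j$ is real on the axis and nonreal off it. This forces $\vartheta_j'\neq0$.

On both sides of the axis, $E_\pm$ is then the sum of the spectral subspaces with $\pm\vartheta_j'>0$. So $M$ and $\tilde M$ continue meromorphically across the axis. Being bounded, they have no poles, and the discrete exceptional points are removable.

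Both matrices tend to zero on the rays $\arg\epsilon=\pm\pi/4$. By the Phragmén–Lindelöf theorem they tend to zero throughout the sector. Hence $P$ is bounded there. ∎

## Appendix B: Stability forces a series to terminate

Continue $\psi,\phi,\bar\psi,\bar\phi$ as four independent functions to the maximal strip $|\mathrm{Im}\,t|<\tau$ in which they are analytic. Appendix C shows that $\tau<\infty$ and classifies the singular points $t_*$ on the boundary.

Near $t_*$, put $s=t-t_*$ and divide the four components of $\Phi$ by $\psi,\phi,\bar\psi,\bar\phi$. This diagonal transformation preserves the form of Eq. (A3). In every case of Appendix C, the new $sL_0$ is a convergent series in $s^{1/3}$. Call its constant term $R$.

The model equation at the singularity is
$$\frac{d\Phi}{d\sigma}=\Big(iD+\frac R\sigma\Big)\Phi,\qquad\sigma=\epsilon s. \tag{B1}$$
Put $\xi=i\sigma$. Wedge products of two solutions have the formal expansions
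$$Z^\mp=e^{\pm3\xi/2}\sum_{j\ge0}Z^\mp_j\,\xi^{\rho_\mp-j}, \tag{B2}$$
where
$$Z_0^-=e_3\wedge e_4,\quad \rho_-=R_{33}+R_{44},\qquad Z_0^+=e_1\wedge e_2,\quad\rho_+=R_{11}+R_{22}.$$

**Lemma 2.** *Suppose that $\gamma=0$ for all large $\epsilon$. If $\mathrm{Im}\,t_*>0$, the series $Z^-$ terminates. If $\mathrm{Im}\,t_*<0$, the series $Z^+$ terminates. In either case the last exponent $\rho_\mp-j$ is a sum of two eigenvalues of $R$.*

*Proof.* Take $\mathrm{Im}\,t_*>0$. The other case follows by exchanging the half-planes and $E_\pm$.

*Step 1: matching.* For $\arg\epsilon=\pm\pi/4$, approach $t_*$ from the real axis along the straight segment on which $\epsilon s$ is real. It has $\arg\sigma=0$ for the upper sign and $\arg\sigma=-\pi$ for the lower sign.

On this segment the term $i\epsilon D$ preserves norms. The propagator of Eq. (A3) from $s'$ to $s$, with $|s|\le|s'|$, is therefore bounded by $C|s'/s|^b$. The constants $C$ and $b$ do not depend on $\epsilon$.

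By the weight count, $P_j=s^{-j}[P_j^R+o(1)]$, where $P^R_j$ are the corresponding coefficients for Eq. (B1). The series truncated at order $N$ solves Eq. (A3) up to a residual $O(|\epsilon|^{-N}|s|^{-N-1})$. For $N>b$, Duhamel's formula gives
$$\Big\|P-\sum_{j\le N}P_j\epsilon^{-j}\Big\|\le C_N|\sigma|^{-N}.$$

Thus $P(\epsilon,t_*+\sigma/\epsilon)$ is bounded at fixed $\sigma$ on the ray. Each limit point as $|\epsilon|\to\infty$ solves the model projector equation and has the expansion $\sum_jP_j^R\sigma^{-j}$ on that ray. Such a solution is unique, because on a real ray no nonzero solution decays faster than every power.

The two rays therefore give two limits, $P^{(0)}$ and $P^{(-1)}$. Convergence extends through the lower half of the $\sigma$ plane by continuous dependence on the coefficients.

*Step 2: the limits agree.* Consider the function $\epsilon\mapsto P(\epsilon,t_*-i/\epsilon)$ on $|\arg\epsilon|\le\pi/4$. Its time argument stays inside the strip. By Lemma 1 and Gronwall's inequality, it is analytic and grows at most exponentially. By Step 1, it has limits on both boundary rays.

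It is therefore bounded, by the Phragmén–Lindelöf theorem. A bounded analytic function cannot have different limits along the two sides of a sector [13]. Hence $P^{(0)}=P^{(-1)}$.

*Step 3: termination.* The eigenvalues of $D$ are real and distinct. For each integer $l$, Eq. (B1) therefore has a unique fundamental matrix with the standard formal expansion
$$\Phi_l\sim(1+O(\sigma^{-1}))\,\sigma^{\mathrm{diag}R}e^{iD\sigma}\quad\text{in }|\arg\sigma-l\pi|<\pi$$
(see Ref. [14]). By the uniqueness in Step 1, the last two columns of $\Phi_l$ span the range of $P^{(l)}$ for $l=0,-1$.

Step 2 shows that this span is the same for $l=-1$ and $l=0$. It is also the same for $l=0$ and $l=1$, since both span the solutions that decay along $\arg\sigma=\pi/2$. The three wedge products have a common expansion on overlapping sectors, so they are one solution $Z$.

Uniqueness also gives $\Phi_1(\sigma)=\Phi_{-1}(\sigma e^{-2\pi i})e^{2\pi i\,\mathrm{diag}R}$. Hence $e^{-3\xi/2}\xi^{-\rho_-}Z$ is single valued and bounded at infinity. It has at most a pole at the regular singular point $\xi=0$, so it is a polynomial in $1/\xi$.

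The most singular term of $Z$ is an eigenvector of $R$ acting on wedge products. Its exponent is therefore a sum of two eigenvalues of $R$. ∎

## Appendix C: The series do not terminate

### Singular points

The polynomial $F$ has degree at least three. From any sufficiently large value, $n_m$ thus reaches infinity in finite complex time. A nonconstant $n_m$ cannot be entire, so $\tau<\infty$. By periodicity and reality, both boundaries of the strip contain singular points, and these occur in conjugate pairs.

If $n_m$ stays bounded along a sequence approaching $t_*$, it is analytic there, because $\ddot n_m=F'/2$. If also $\hat\alpha\ne0$, then $X+Y$ is analytic. The pairs $(\psi^2,\phi)$ and $(\bar\psi^2,\bar\phi)$, and then $(\psi,\bar\psi)$, obey linear equations with analytic coefficients. So $t_*$ is regular.

At a singular point, therefore, either $n_m\to\infty$ or $\hat\alpha=0$. In the first case, inverting $s=\int_\infty^{n_m}dn'/\sqrt{F(n')}$ gives a convergent Puiseux series. In the second case $Q\neq0$, since a double root of $F$ is never reached in finite time. Equation (2) leaves four types:

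| Type | Couplings | Leading behavior |
|---|---|---|
| I | $g_3=0$, $G\ne0$ | $n_m\simeq1/(iGs)$, $\alpha X\simeq Gn_m^2$, $Y=O(n_m)$ |
| II | case (d) | $n_m\propto s^{-2}$, $\alpha X\simeq-\alpha Y\simeq-in_m/s$ |
| III | $g_3\ne0$ | $n_m\propto s^{-2/3}$, $g_3X\simeq-g_3Y\simeq i/(6s)$ |
| IV | $g_3\neq0$ | $\hat\alpha\to0$, $g_3X\simeq-i/(2s)$, $Y=O(s)$ |

For types I and IV, the conjugate point has $X$ and $Y$ exchanged. The listed form may lie on either boundary, so both $Z^-$ and $Z^+$ must be tested. For types II and III we choose the upper boundary and test $Z^-$.

Call the rescaled components $(a,b,\bar a,\bar b)$. Equation (3) becomes
$$\begin{aligned}i\dot a&=\epsilon a+g_1n_a(a+\bar a)+g_{12}n_m(b+\bar b)-\frac{2\hat\alpha X}{n_a}(\bar a+b-a)-g_3\big[X(2a+4\bar a+b)+Y(2a+\bar b)\big],\\ i\dot b&=\tfrac12\epsilon b+g_{12}n_a(a+\bar a)+g_2n_m(b+\bar b)-\frac Y{n_m}\big[g_3n_a(a+\bar a)+\hat\alpha(2a-b)\big].\end{aligned}$$
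The other two equations follow from $i\to-i$, $a\leftrightarrow\bar a$, $b\leftrightarrow\bar b$ and $X\leftrightarrow Y$.

For type I, put $(x,y,z)=(2g_1,g_2,g_{12})/G$, so that $x+y/2-2z=1$. For type IV, put $r=n_a/n_m=-2\alpha/(\alpha+g_3n)$ at $t_*$. This ratio is finite and nonzero in case (b). The residues are
$$R_{\rm I}=\begin{pmatrix}x+1&-z-1&x-1&-z\\2z&-y&2z&-y\\-x&z&-x&z\\-2z&y&-2z-2&y+1\end{pmatrix},\qquad R_{\rm II}=\begin{pmatrix}1&-1&-1&0\\-2&1&0&0\\-1&0&1&-1\\0&0&-2&1\end{pmatrix},$$
$$R_{\rm III}=\frac16\begin{pmatrix}2&-3&-6&1\\-6&2&-2&0\\-6&1&2&-3\\-2&0&-6&2\end{pmatrix},\qquad R_{\rm IV}=\frac12\begin{pmatrix}2&1&4&0\\0&0&0&0\\0&-1&-2&0\\-r&0&-r&0\end{pmatrix}.$$

Their spectra are, in order,
$$\{-1,0,1,2\},\qquad\{-1,0,2,3\},\qquad\{-1,0,\tfrac23,\tfrac53\},\qquad\{-1,0,0,1\}.$$
For $R_{\rm I}$, the right eigenvectors $(1,2,-1,-2)$ and $(1-x+z,\,2-2x+2z,\,x-z,\,2x-2z-1)$ give $0$ and $-1$. The left eigenvector $(-1,1,-1,1)$ gives $1$, and the trace gives $2$.

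In all four cases the smallest sum of two eigenvalues is $-1$. Lemma 2 therefore requires $Z_j=0$ for $j>\rho+1$.

### Completion of the proof

For type I, $\rho_\mp=1\pm(y-x)$, while all eigenvalue sums are integers. Termination is impossible unless $y-x=(g_2-2g_1)/G$ is an integer. This proves case (c).

In case (a), $z=0$, $0<x<1$ and $y=2(1-x)$. Only $x=\frac23$ and $x=\frac13$ remain.

For these values, and for types II–IV, substitute Eq. (B2) into Eq. (B1):
$$\big(D^{(2)}\mp\tfrac32\big)Z^\mp_{j+1}=\big(\rho_\mp-j-R^{(2)}\big)Z^\mp_j,\qquad (R^{(2)}Z)_{pq}=\sum_k(R_{pk}Z_{kq}+R_{qk}Z_{pk}).$$
The matrix $D^{(2)}$ is defined in the same way. The one component of $Z_{j+1}$ that drops out on the left is fixed at the next order.

The table lists the components $(12,13,14,23,34)$. The remaining one is $Z_{24}=2Z_{13}$ for types I–III and $Z_{24}=-rZ_{13}$ for type IV.

| Series | $\rho$ | $Z_1$ | $Z_2$ | Nonzero term with $j>\rho+1$ |
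|---|---|---|---|---|
| I, $x=\frac23$, $Z^-$ | $1$ | $(0,0,-\frac16,\frac23,\frac13)$ | $(\frac19,-\frac49,-\frac13,-\frac23,-\frac13)$ | $(Z_3)_{13}=-\frac4{27}$ |
| I, $x=\frac23$, $Z^+$ | $1$ | $(-\frac13,0,-\frac23,-\frac13,0)$ | $(\frac56,-\frac29,\frac{22}9,-\frac19,-\frac29)$ | $(Z_3)_{13}=\frac29$ |
| I, $x=\frac13$, $Z^-$ | $2$ | $(0,0,-\frac13,\frac43,\frac53)$ | $(\frac49,-\frac89,-1,-\frac43,-\frac{19}{18})$ | $(Z_4)_{13}=-\frac{20}{81}$ |
| I, $x=\frac13$, $Z^+$ | $0$ | $(-\frac53,0,-\frac43,-\frac16,0)$ | | $(Z_2)_{13}=-\frac19$ |
| II, $Z^-$ | $2$ | $(0,0,-\frac12,0,-\frac12)$ | $(0,\frac13,0,0,0)$ | $(Z_4)_{12}=-\frac49$ |
| III, $Z^-$ | $\frac23$ | $(0,-\frac19,-\frac12,0,\frac{23}{54})$ | | $(Z_2)_{12}=\frac2{81}$ |
| IV, $Z^-$ | $-1$ | | | $(Z_1)_{14}=1$ |
| IV, $Z^+$ | $1$ | $(0,\frac13,0,0,0)$ | $(0,0,\frac r3,0,-\frac r9)$ | $(Z_3)_{14}=-\frac{4r}9$ |

The third row uses $(Z_3)_{13}=\frac8{27}$ and $(Z_3)_{23}=\frac{26}{27}$. The fifth uses $(Z_3)_{12}=0$ and $(Z_3)_{23}=-\frac43$.

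Every row contradicts Lemma 2. Hence $\gamma$ cannot vanish for all large $\epsilon$, which proves Result 1. ∎

## Appendix D: Derivation of the sum rules

For $\mathrm{Im}\,\epsilon>0$, work in the rotating frame and set
$$w(\epsilon)=\langle\mathrm{tr}(\epsilon W+\mathcal A+\mathcal BM)\rangle .$$
Then $e^{-iwT}$ is the product of the two multipliers on $E_+$. Thus $\mathrm{Im}\,w>0$, and $\mathrm{Im}\,w$ extends continuously to $\gamma$ on the real axis.

By Appendix A, $w$ has a complete asymptotic expansion along the imaginary axis. The Hamburger–Nevanlinna theorem [15] then shows that all moments with $j\ge0$ are finite, and that
$$w=\tfrac32\epsilon+\langle\mathrm{tr}\,\mathcal A\rangle+\frac1\pi\int\frac{\gamma(\epsilon')\,d\epsilon'}{\epsilon'-\epsilon},\qquad S_j=-\langle\mathrm{tr}\,\mathcal BM_{j+1}\rangle. \tag{D1}$$

Equation (A2) gives
$$M_1=-\bar{\mathcal C},\qquad WM_2+M_2W=i\dot{\bar{\mathcal C}}+\bar{\mathcal A}\bar{\mathcal C}+\bar{\mathcal C}\mathcal A .$$
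One integration by parts yields $S_0$ and $S_1$ in Eq. (4). Both are unchanged on returning to the laboratory frame.

At $\epsilon=0$, the two symmetries and two conservation laws make all multipliers equal to one. Hence $\gamma=O(|\epsilon|^{1/4})$. The moment $S_{-1}$ converges, and Eq. (D1) gives $w(i0)=\langle\mathrm{tr}\,\mathcal A\rangle+S_{-1}$.

Along a subsequence, $M$ converges as $\epsilon\to i0$ to a periodic solution of Eq. (A2) with $\|M\|\le1$. So $w(i0)$ is minus the mean rotation rate of $\det\chi$ for a $4\times2$ solution frame $(\chi,M\chi)$.

This rate is the same for every frame with $\|M(0)\|\le1$. Indeed, in terms of the blocks of the propagator $U$,
$$\chi(t)=U_{11}\big[1+U_{11}^{-1}U_{12}M(0)\big]\chi(0).$$
Since $U\Sigma U^\dagger=\Sigma$, we have $\|U_{11}^{-1}U_{12}\|<1$. The determinant of the bracket therefore has bounded argument.

Choose the frame $(\chi,\bar\chi)$ whose columns are the symmetry modes $(-i\psi,-2i\phi)$ and $(\dot\psi,\dot\phi)$. It has $\det\chi=-i\alpha\psi^3\dot v\ne0$. Conservation of $n$ makes $\chi^\dagger\chi$ real, so $M=\bar\chi\chi^{-1}$ is unitary.

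In the rotating frame, $\psi$ has zero mean rotation. At fixed $n$, the value of $v$ determines the state up to a phase, so $v(t)$ is a simple closed curve. Its tangent turns exactly once per period, which gives $w(i0)=\varsigma\omega$. Returning to the laboratory frame adds $3\mu$ and proves Result 2. ∎

To obtain Eq. (8), put $\beta=g_1\psi^2-2\alpha\phi$ and $V=\nu+g_2n_m$. Then
$$\mathcal C=\mathrm{diag}(\beta/2,\,g_2\phi^2),\qquad\mathcal A_{11}=2g_1n_a,\qquad\mathcal A_{22}=\nu+2g_2n_m,$$
and $i\dot\beta=2g_1n_a\beta-2\alpha V\phi+2\alpha^2\psi^2$.

The molecular entry of $\mathcal C$ gives the last term of Eq. (8). The atomic entry gives
$$\tfrac14\big\langle-2g_1^3n_a^3+4g_1^2n_aQ-g_1VQ+4\alpha^2Vn_m-2\alpha^2Q+2\alpha^2g_1(n_a^2-4n_an_m)\big\rangle .$$
The identity $\langle F'\rangle=0$ reads $2\alpha^2\langle n_a^2-4n_an_m\rangle=\langle Q(V-2g_1n_a)\rangle$. Substituting it gives Eq. (8).

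## Appendix E: Long wavelengths

### Reduction to two matrices

We use the averaging idea of Whitham [16]. Describe a fluctuation by $\delta I=(\delta n,\delta E)$ and by the amplitudes $\delta\theta$ of the two symmetry modes
$$\chi_n=(-i\psi,-2i\phi),\qquad\chi_E=(\dot\psi,\dot\phi).$$

At $\epsilon=0$, $\delta I$ is constant. Over one period, $\delta\theta$ advances by $T\mathcal D\,\delta I$, where, with $\Theta=\mu T$,
$$\mathcal D=\frac1T\begin{pmatrix}\partial_n\Theta&\partial_E\Theta\\-\partial_nT&-\partial_ET\end{pmatrix}.$$

The kinetic term gives
$$\delta\dot I_i=-2\epsilon\sum_j\mathrm{Re}(\chi_i^\dagger W\chi_j)\,\delta\theta_j+O(\epsilon\,\delta I),$$
together with $O(\epsilon)$ corrections to $\delta\dot\theta$. Define $\mathcal K_{ij}=\langle\mathrm{Re}\,\chi_i^\dagger W\chi_j\rangle$. This is a Gram matrix of independent modes, so it is positive definite.

After scaling $\delta I$ by $\sqrt\epsilon$, the monodromy matrix is
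$$1+\sqrt\epsilon\,T\begin{pmatrix}0&\mathcal D\\-2\mathcal K&0\end{pmatrix}+O(\epsilon).$$
If $\det\mathcal D<0$, the leading matrix has one simple real pair and one simple imaginary pair of eigenvalues. The multipliers of the imaginary pair stay on the unit circle by the symmetry $\Lambda\to1/\bar\Lambda$. The real pair gives $\gamma=\sqrt{2|\eta|\epsilon}+O(\epsilon)$.

### Evaluation of $\mathcal D$

In case (d), put $h=1-\nu v$. The equations of motion and energy conservation give
$$i\dot v=4\alpha^2n_av^2-h,\qquad-\dot v^2=\mathcal P(v)\equiv h^2-8\alpha^2v^2(nh+2Ev).$$
Hence $T=i\oint dv/\sqrt{\mathcal P}$.

Since $i\dot\psi/\psi=-(i\dot v+h)/2v$, we also have $\Theta=-\oint h\,dt/(2v)$ plus a constant. The contour may be indented at $v=0$, because the residue there does not depend on $n$ or $E$. Differentiating under the integrals gives
$$\mathcal D=-2\alpha^2\begin{pmatrix}\kappa_2&2\kappa_1\\2\kappa_1&4\kappa_0\end{pmatrix},\qquad\kappa_j=\Big\langle\frac{v^{3-j}h^j}{\mathcal P}\Big\rangle .$$

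The quench has $E=0$, so $Q=\nu n_m$ and $\mathcal P=h(h-\Omega^2v^2)$. From Eq. (2),
$$\frac{d^2}{dt^2}\ln n_a=-4\alpha^2n_a+2\nu^2\frac{n\,n_m}{n_a^2},\qquad \mathrm{Re}\,v=\frac{\nu n_m}{2\alpha^2n_a^2},$$
while $\mathrm{Im}\,v$ is a total derivative. Averaging gives $\langle v\rangle=f/\nu$.

For any polynomial $p(v)$, the vanishing of $\oint d(p/\sqrt{\mathcal P})$ implies $\langle2p'-p\,\mathcal P'/\mathcal P\rangle=0$. The choices $p=h$, $p=vh$ and $p=v^2$ give
$$2\kappa_2+\nu\kappa_1=0,\qquad\nu\kappa_2-2\Omega^2\kappa_1=2-f,\qquad\Omega^2\kappa_0=f/\nu+3\kappa_2+2\nu\kappa_1 .$$
Thus $\kappa_2=\nu c$, $\kappa_1=-2c$ and $\Omega^2\kappa_0=f/\nu-\nu c$. This is the matrix $\mathcal D$ of Eq. (6). Moreover,
$$\kappa_0\kappa_2-\kappa_1^2=-\frac{2c(1-f)}{\Omega^2},$$
which gives Eq. (7).

### Evaluation of $\mathcal K$

Direct substitution gives
$$\mathcal K_{nn}=n,\qquad\mathcal K_{nE}=-\tfrac12\nu\langle n_m\rangle,\qquad\mathcal K_{EE}=\alpha^2\big\langle4n_an_m+\tfrac12n_a^2\big\rangle .$$
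We have $\langle n_a^2+2n_an_m\rangle=n^2f$. The identity $\langle F'\rangle=0$ gives $2\alpha^2\langle n_a^2-4n_an_m\rangle=\nu^2\langle n_m\rangle$. These two relations yield the matrix $\mathcal K$ of Eq. (6) and complete the proof of Result 3. ∎
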